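\documentclass[leqno,12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\hq}{\hat q}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\qb}[2]{[\![#1,#2]\!]}

\title{Drinfeld second realization of the untwisted\\
quantum affine superalgebras of basic type,\\ including $F^{(1)}(4)$ and $G^{(1)}(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

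\begin{document}
\maketitle

\begin{abstract}
We prove a Drinfeld second realization of the untwisted quantum affine superalgebra of every basic Lie superalgebra of rank at least two, for every Dynkin diagram and all parameters which are not roots of unity. Its Serre relations are those of the finite type quantum superalgebra, written in loop generators. This settles the exceptional types $F(4)$ and $G(3)$. The proof treats all types together and uses no computer calculation.
\end{abstract}

\section{Introduction}

Let $\g$ be a basic Lie superalgebra of rank at least two, with an arbitrary Dynkin diagram. Its quantum affine superalgebra $U$ is recalled in Definition~\ref{de:U}. In Definition~\ref{de:D} we introduce an algebra $\cD$ by loop generators and relations, and in Proposition~\ref{pr:F} a homomorphism $\cF:\cD\to U$. The main result, Theorem~\ref{th:main}, says that $\cF$ is an isomorphism whenever $q$ is not a root of unity (in type $D(2,1;x)$ the same is required of $q^x$ and $q^{x+1}$). Outside type $A(n,n)$, the finite type Serre relations need only be imposed on the zero modes, see Lemma~\ref{le:sym}. Corollary~\ref{co:FG} spells them out for the distinguished diagrams of $F(4)$ and $G(3)$.

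For quantum affine algebras the second realization was stated by Drinfeld \cite{Dr} and proved by Beck \cite{Be} and Damiani \cite{Da}. Heckenberger, Spill, Torrielli and Yamane \cite{HSTY} carried Beck's method over to $D^{(1)}(2,1;x)$, and it is their theorem which we extend. Type $A$ is due to Yamane \cite{Ya} and Lin, Yamane and Zhang \cite{LYZ}. For $\mathfrak{osp}(1|2n)$ see \cite{XZ}, and for $\mathfrak{osp}(2m+1|2n)$ see \cite{WLZ}. Bezerra, Futorny and Kashuba \cite{BFK} constructed a surjection for all orthosymplectic diagrams and conjectured that it is injective. Negu\c t and Tsymbaliuk \cite{NT} recently proved shuffle realizations and the nondegeneracy of the loop pairing in types $B$, $C$, $D$, and they report an independent proof of the latter by PBW bases. In the classical types our theorem therefore overlaps with known work. For $F(4)$ and $G(3)$ the realization appears in Dahiya and Mukhin \cite{DM} as a conjecture, with the Serre relations left unspecified. We know of no earlier proof for these two types, and of no proof valid in all types.

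As in \cite{Be,HSTY}, the loop generators come from translations in the Weyl groupoid; we use Heckenberger's Lusztig isomorphisms \cite{He}. The quadratic relations follow from a convexity argument in the spirit of \cite{LS}, and relations are propagated by imaginary root vectors as in \cite{Le,HSTY}. To prove injectivity we study the minimal degrees in the kernel, in the manner of Gabber and Kac \cite{GK}. We show that such a degree survives every reflection of the Dynkin diagram, which contradicts a concavity argument. The idea of recognizing defining relations by their compatibility with Lusztig maps was used for finite root systems by Heckenberger \cite{He} and Angiono \cite{An2}.

We do not treat twisted algebras, or $\mathfrak{osp}(1|2)$, for which see \cite{XZ}. Our theorem presents the whole algebra. We do not claim a separate presentation of its positive loop half, such as \cite{NT} obtain in the classical types.

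Throughout, $u\doteq u'$ means that $u=cu'$ for some $c\in\CC^\times$. We fix a logarithm of $q\in\CC^\times$ and write $\hq=q-q^{-1}$ and $[a]=[a]_q=(q^a-q^{-a})/\hq$.

\section{The basic Lie superalgebras and their affinizations}

\subsection{Dynkin diagrams}

Let $\g$ be one of $A(m,n)$, $B(m,n)$, $C(n)$, $D(m,n)$, $D(2,1;x)$, $F(4)$, $G(3)$, of rank at least two \cite{Ka}. In type $A(n,n)$ we take the contragredient algebra $\mathfrak{gl}(n+1|n+1)$. Let $\Phi$ be the root system, $Q$ the root lattice, $p:Q\to\Z/2\Z$ the parity and $(\,,\,)$ the invariant form. In types $A$--$D$ the standard coordinate vectors have square $\pm1$. In type $D(2,1;x)$ the three odd simple roots of the triangular diagram have products $-1$, $-x$, $x+1$. For $F(4)$ and $G(3)$ the distinguished bases have Gram matrices
\begin{equation}\label{eq:FG}
\begin{pmatrix}0&-1&0&0\\-1&2&-2&0\\0&-2&4&-2\\0&0&-2&4\end{pmatrix},\qquad
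\begin{pmatrix}0&-1&0\\-1&2&-3\\0&-3&6\end{pmatrix},
\end{equation}
the first root being the only odd one. Our standing assumption is:
\begin{equation}\label{eq:q}
\text{$q$ is not a root of unity, nor are $q^x$, $q^{x+1}$ in type $D(2,1;x)$.}
\end{equation}
Hence $q^{(\al,\beta)}$ is not a root of unity if $\al,\beta\in\Phi$ and $(\al,\beta)\ne0$.

Let $\Pi=\{\al_i\mid i\in I\}$ be any base of $\Phi$ and $Q_+=\Z_{\ge0}\Pi$. Put $b_{ij}=(\al_i,\al_j)$, $\ep(\mu,\nu)=(-1)^{p(\mu)p(\nu)}$ and $\ep_{ij}=\ep(\al_i,\al_j)$. Write $i\sim j$ if $i\ne j$ and $b_{ij}\ne0$. A vertex is \emph{even}, \emph{isotropic} (odd with $b_{ii}=0$), or \emph{black} (odd with $b_{ii}\neq0$).

For distinct simple roots $\al,\beta$ let $m_{\al\beta}=-2(\al,\beta)/(\al,\al)$ if $(\al,\al)\neq0$. If $(\al,\al)=0$, let $m_{\al\beta}$ be $0$ or $1$ according as $(\al,\beta)$ is zero or not. The reflection of a base at $\al$ is
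\begin{equation}\label{eq:refl}
\{-\al\}\cup\{\beta+m_{\al\beta}\al\mid\beta\ne\al\}.
\end{equation}
Bases correspond to the chambers of $\Phi$ in $V=\mathrm{Hom}(Q,\mathbb R)$, and reflections to wall crossings. We write $m_{ij}=m_{\al_i\al_j}$ and use two facts visible in the list of Dynkin diagrams \cite{Ka,Ya}.
\begin{itemize}
\item[(F1)] The graph $(I,\sim)$ is connected and has at most one cycle. A cycle is a triangle $\{i,j,k\}$ with $b_{ij}+b_{jk}+b_{ik}=0$.
\item[(F2)] If $i$ is isotropic and $i\sim j$, then $\{\al_i,\al_j\}$ is a base of $\mathfrak{sl}(2|1)$ or $\mathfrak{osp}(3|2)$. In particular $m_{ji}\le2$.
\end{itemize}
For $r\in\Z\setminus\{0\}$ define a symmetric matrix $B(r)$ by
\[
B_{ij}(r)=\begin{cases}[2rb_{ii}]-[rb_{ii}]&\text{if $i=j$ is black,}\\ [rb_{ij}]&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{le:det}
The matrix $B(r)$ is invertible unless $\g$ is of type $A(n,n)$. In that type it becomes invertible when either end vertex is deleted.
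\end{lemma}

\begin{proof}
A non-isotropic reflection does not change $B(r)$. By (F1) and (F2), the reflection at an isotropic $i$ changes the signs of row and column $i$, and adds
\[
[r(b_{ij}+b_{ik})]=q^{rb_{ij}}B_{ik}(r)+q^{-rb_{ik}}B_{ji}(r)
\]
to the entries $(j,k)$ with $j\sim i$ and $k\sim i$. Since $B_{ii}(r)=0$, this amounts to row and column operations which preserve the determinant.

So one diagram of each type suffices. Take a chain in the classical types, the triangle for $D(2,1;x)$, and \eqref{eq:FG}. Let $t=q^r$ and $s=M-N$. Up to a sign and a power of $[r]$, the determinants are
\[
\begin{array}{ll@{\qquad}ll}
\mathfrak{gl}(M|N):&[s]_t,& D(2,1;x):&2[x]_t[x+1]_t,\\
\mathfrak{osp}(2M+1|2N):&[s]_t-[s-1]_t,& F(4):&[2]_t[6]_t,\\
\mathfrak{osp}(2M|2N):&[2]_t([s]_t-[s-2]_t),& G(3):&[6]_t.
\end{array}
\]
Both claims follow from \eqref{eq:q}.
\end{proof}

\subsection{The Weyl groupoid}

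Let $\hat Q=Q\oplus\Z\delta$, where $\delta$ is even and orthogonal to $\hat Q$. Let $\hat\Phi$ be the set of those real roots $\al+k\delta$ ($\al\in\Phi$, $k\in\Z$) which are not twice a real root. We view $\al+k\delta$ as the function $\xi\mapsto\xi(\al)+k$ on $V$. The zero sets of these functions cut $V$ into \emph{alcoves}. For an alcove $A$, let $\Pi_A$ consist of the elements of $\hat\Phi$ which are positive on $A$ and vanish on one of its walls.

We use the standard theory of even and odd reflections \cite{Se,HY} in the following form. Each $\Pi_A$ is a base of the untwisted affinization of $\g$, and crossing the wall $\al\in\Pi_A$ replaces $\Pi_A$ by \eqref{eq:refl}. Reduced words in the Weyl groupoid correspond to minimal galleries, that is, galleries which cross no hyperplane twice. To a base $\Pi$ of $\Phi$ with highest root $\theta$ belongs the alcove $A_\Pi$ with base $\Pi\cup\{\al_0\}$, where $\al_0=\delta-\theta$.

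\section{Quantum affine superalgebras}

\subsection{The algebras $U_A$}

For elements $u,u'$ of degrees $\mu,\nu$ in a $\hat Q$-graded algebra put
\[
[u,u']=uu'-\ep(\mu,\nu)u'u,\qquad
(\ad u)u'=\qb{u}{u'}=uu'-\ep(\mu,\nu)q^{-(\mu,\nu)}u'u .
\]
The map $\ad u$ is a twisted derivation.

\begin{defin}\label{de:U}
For an alcove $A$, take the $\hat Q$-graded $\CC$-algebra with generators $K_\mu$ ($\mu\in\hat Q$) and $E_\al,F_\al$ ($\al\in\Pi_A$), of degrees $0,\al,-\al$, and relations
\begin{gather}
K_0=1,\quad K_\mu K_\nu=K_{\mu+\nu},\quad K_\mu uK_\mu^{-1}=q^{(\mu,\deg u)}u,\label{eq:K}\\
[E_\al,F_\beta]=\delta_{\al\beta}(K_\al-K_\al^{-1})/\hq.\label{eq:EF}
\end{gather}
Let $U_A$ be its quotient by the radicals of the standard pairing between the subalgebras generated by the $E_\al$ and by the $F_\al$. The \emph{quantum affine superalgebra} of $(\g,\Pi)$ is $U=U_{A_\Pi}$.
\end{defin}

This is the usual Drinfeld--Jimbo algebra; generators of the radicals are studied in \cite{Ya}. Its positive part $U_A^+$ is the Nichols algebra with braiding matrix $(\ep(\al,\beta)q^{(\al,\beta)})$. The triangular decomposition $U_A=U_A^-\otimes U^0\otimes U_A^+$ holds in either order, and the $K_\mu$ form a basis of $U^0$. Put $U_A^{\le0}=U_A^-U^0$, $U_A^{\ge0}=U^0U_A^+$ and $C=K_\delta$. There is an automorphism $\Psi$ with
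\[
\Psi(K_\mu)=K_\mu^{-1},\qquad \Psi(E_\al)=(-1)^{p(\al)}F_\al,\qquad\Psi(F_\al)=E_\al.
\]
For $u\in U_A^+$ write $[u,F_\al]=\partial_\al(u)K_\al+\partial'_\al(u)K_\al^{-1}$ with $\partial_\al(u),\partial'_\al(u)\in U_A^+$. Up to scalars these are the two usual skew derivations. Thus $\partial_\al\partial'_\beta\doteq\partial'_\beta\partial_\al$ on homogeneous elements, and we have the Nichols property:
\begin{itemize}
\item[(N)] An element of $U_A^+$ of nonzero degree is zero if it is killed by all $\partial_\al$, or by all $\partial'_\al$.
\end{itemize}

The next formulas use only \eqref{eq:K} and \eqref{eq:EF}. For $u,u'$ of degrees $\mu,\nu$,
\begin{equation}\label{eq:br}
\qb{K_\mu^{-1}u}{u'}=K_\mu^{-1}[u,u'],\qquad \qb{u}{K_\nu u'}\doteq K_\nu[u,u'].
\end{equation}
Suppose that $[u,F_\al]=0$, and let $u_n=(\ad E_\al)^nu$ and $q_\al=(-1)^{p(\al)}q^{(\al,\al)}$. Induction on $n$ gives
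\begin{equation}\label{eq:sl2}
[u_n,F_\al]\doteq(1+q_\al+\dots+q_\al^{n-1})(1-q_\al^{n-1}q^{2(\al,\mu)})\,u_{n-1}K_\al .
\end{equation}
By (N) and \eqref{eq:q}, for $\beta\ne\al$ the element $(\ad E_\al)^nE_\beta$ vanishes exactly when $n>m_{\al\beta}$. Also $E_\al^2=0$ if $\al$ is isotropic, and otherwise $E_\al$ is not nilpotent. So the reflections of these Nichols algebras are the reflections \eqref{eq:refl}.

\subsection{Lusztig type isomorphisms}

For a character $a:\hat Q\to\CC^\times$, the \emph{diagonal automorphism} $\varphi_a$ multiplies elements of degree $\mu$ by $a(\mu)$.

\begin{theorem}[{Heckenberger \cite[Section 6]{He}}]\label{th:T}\

{\rm(1)} If $A'$ is adjacent to $A$ across $\al\in\Pi_A$, there is a graded isomorphism $T_{A,A'}:U_{A'}\to U_A$ which fixes all $K_\mu$ and satisfies
\begin{align*}
T_{A,A'}(E_{-\al})&\doteq K_\al^{-1}F_\al,& T_{A,A'}(E_{\beta+m_{\al\beta}\al})&\doteq(\ad E_\al)^{m_{\al\beta}}E_\beta,\\
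T_{A,A'}(F_{-\al})&\doteq E_\al K_\al,& T_{A,A'}(F_{\beta+m_{\al\beta}\al})&\doteq(\ad F_\al)^{m_{\al\beta}}F_\beta.
\end{align*}

{\rm(2)} Up to a diagonal automorphism, the composite $T_{A,B}:U_B\to U_A$ along a minimal gallery depends only on $A$ and $B$.

{\rm(3)} If $\beta\in\Pi_B$ is positive on $A$, then $T_{A,B}(E_\beta)$ and $T_{B,A}^{-1}(E_\beta)$ lie in $U_A^+$.
\end{theorem}

To pass to the conventions of \cite{He}, adjoin the parity involution $\sigma$ and use the generators $E_\al$, $\hq F_\al\sigma^{p(\al)}$ and $K_\al^{\pm1}\sigma^{p(\al)}$. Part (2) combines the Coxeter relations with the Matsumoto theorem of \cite{HY}. The two assertions of (3) are exchanged by the anti-automorphism $E_\al\mapsto E_\al$, $F_\al\mapsto(-1)^{p(\al)}F_\al$, $K_\mu\mapsto K_\mu^{-1}$.

By (1), $\Psi T_{A,A'}\Psi^{-1}=T_{A,A'}\varphi_a$ for some $a$. After composing $T_{A,A'}$ with $\varphi_b$, where $b^2=a$, we may assume that \emph{all $T_{A,B}$ commute with $\Psi$}. They are then unique up to \emph{sign automorphisms}, meaning the $\varphi_a$ with $a^2=1$. We write $\approx$ for equality up to a sign automorphism.

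The next lemma is a form of Lusztig's construction of PBW bases \cite{Lu}.

\begin{lemma}\label{le:PBW}
Let $A=A_0,\dots,A_l=B$ be a minimal gallery crossing the walls $\beta_t\in\Pi_{A_{t-1}}$, with root vectors $E_{(t)}=T_{A,A_{t-1}}(E_{\beta_t})$. Then $E_{(t)}\in U_A^+$ and $T_{A,B}^{-1}(E_{(t)})\in U_B^-K_{\beta_t}^{-1}$. The monomials $E_{(1)}^{n_1}\cdots E_{(l)}^{n_l}$, with $n_t\le1$ for isotropic $\beta_t$, form a basis of $U_A^+\cap T_{A,B}(U_B^{\le0})$.
\end{lemma}

\begin{proof}
Since $E_{(t)}\doteq T_{A,A_t}(F_{-\beta_t}K_{\beta_t}^{-1})$, the first two claims follow from Theorem~\ref{th:T}(3) and $\Psi$. The map $T_{A,A_1}^{-1}$ sends $E_{(1)}$ into $U_{A_1}^{\le0}$ and the other root vectors into $U_{A_1}^+$. Linear independence follows by induction on $l$.

Let $\al=\beta_1$, and let $Z$ be the subalgebra generated by all $(\ad E_\al)^nE_\beta$ with $\beta\ne\al$. It is stable under $\ad E_\al$, so $U_A^+=\sum_nE_\al^nZ$. By \eqref{eq:br} and \eqref{eq:sl2}, its generators arise from the $(\ad E_\al)^{m_{\al\beta}}E_\beta$ by $q$-brackets with $K_\al^{-1}F_\al$. Hence $Z\subset T_{A,A_1}(U_{A_1}^+)$. Iterating, we can write each $u\in U_A^+$ as $\sum_M M\,T_{A,B}(u_M)$, where $M$ runs over the monomials and $u_M\in U_B^+$. If $T_{A,B}^{-1}(u)\in U_B^{\le0}$, the triangular decomposition of $U_B$ shows that all $u_M$ are scalars.
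\end{proof}

\subsection{Translations}

Fix $\Pi$ and $A=A_\Pi$. We write $E_i,F_i,K_i,\partial_i,\partial_i'$ for the objects indexed by $\al_i$. Let $(\omega_i)_{i\in I}$ be the basis of $V$ dual to $\Pi$, and identify $\lambda\in\Z^I$ with $\sum\lambda_i\omega_i$. The map $\tau_\lambda(\mu+k\delta)=\mu+(k+\lambda(\mu))\delta$, $\mu\in Q$, preserves the form and the parity. It induces isomorphisms $\tau_\lambda:U_B\to U_{B-\lambda}$, compatible with the maps $T$ up to sign automorphisms. For $i\in I$ choose $Y_i\approx T_{A,A-\omega_i}\tau_{\omega_i}$, an automorphism of $U$. Put $Y_\lambda=\prod_iY_i^{\lambda_i}$ and
\[
X^+_{i,k}=Y_i^k(E_i),\qquad X^-_{i,k}=Y_i^{-k}(F_i)\qquad(k\in\Z).
\]
These elements have degrees $\pm\al_i+k\delta$, and $\Psi(X^-_{i,k})=X^+_{i,-k}$. We often write $X_{i,k}$ for $X^+_{i,k}$. For $\lambda\in\Z_{\ge0}^I$ let $U[\lambda]=U^+\cap Y_\lambda(U^{\le0})$.

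\begin{lemma}\label{le:Y}
{\rm(1)} One has $Y_iY_j\approx Y_jY_i$, and $Y_j$ multiplies $X^\pm_{i,k}$ by a sign if $j\ne i$.

{\rm(2)} One has $X_{i,k}\in U^+$ for $k\ge0$, and $X_{i,k}\in U^-K_i^{-1}C^{-k}$ for $k<0$.

{\rm(3)} One has $[X^+_{i,k},X^-_{j,l}]=0$ for $i\ne j$, and $\hq[X^+_{i,k},X^-_{i,-k}]=C^kK_i-C^{-k}K_i^{-1}$.

{\rm(4)} The algebra $U[\lambda]$ has a basis of ordered monomials in root vectors, one root vector for each $\al+k\delta\in\hat\Phi$ with $\al>0$ and $0\le k<\lambda(\al)$.

{\rm(5)} One has $\qb{E_i}{X_{j,1}}\in U[\omega_i+\omega_j]$ for $i\ne j$, and $\qb{E_i}{X_{i,l}}\in U[l\omega_i]$ for $l\ge1$.
\end{lemma}

\begin{proof}
For $\lambda,\lambda'\ge0$, every real root is monotone along $A$, $A-\lambda$, $A-\lambda-\lambda'$. So the corresponding minimal galleries concatenate to a minimal gallery. Hence $Y_iY_j\approx Y_jY_i$ and $Y_\lambda\approx T_{A,A-\lambda}\tau_\lambda$. For $j\ne i$, Theorem~\ref{th:T}(3) gives $Y_j(E_i)=cE_i$. Then $Y_j(F_i)=cF_i$ by $\Psi$, and $c^2=1$ by \eqref{eq:EF}. This proves (1), and (3) follows by translating \eqref{eq:EF}.

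Part (4) is Lemma~\ref{le:PBW}. Part (2) for $k\ge0$ is Theorem~\ref{th:T}(3). For $k<0$ apply Lemma~\ref{le:PBW} to a minimal gallery from $A$ to $A+k\omega_i$ which begins by crossing $\al_i$. Finally, (2) and \eqref{eq:br} give $\qb{X_{i,k}}{E_j}\in U^{\le0}$ for $k<0$ and all $j\in I$. This yields (5).
\end{proof}

\section{Root vectors associated to real and imaginary roots}

\subsection{Quadratic relations}

\begin{lemma}\label{le:three}
Let $j\ne k$ both be adjacent to $i$, and let $u_{kj}=\qb{E_k}{\qb{E_j}{E_i}}$. Then $u_{kj}\doteq u_{jk}$. If $j\sim k$, then $[b_{ik}]u_{kj}+\ep_{jk}[b_{ij}]u_{jk}=0$.
\end{lemma}

\begin{proof}
If $b_{jk}=0$, then $\ad E_j$ and $\ad E_k$ supercommute. Otherwise (F1) gives
\[
[u_{kj},F_i]=-[b_{ij}]K_i^{-1}(q^{b_{ik}}E_kE_j-\ep_{jk}q^{b_{ij}}E_jE_k),
\]
so $\partial'_i$ kills the stated combination. The maps $\partial'_j,\partial'_k$ kill both $u_{kj}$ and $u_{jk}$. Now apply (N).
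\end{proof}

Put $\eta_i=CK_i^{-1}[E_i,X^-_{i,1}]$ and $v_i=q^{b_{ii}}$. For a Laurent polynomial $P(z,w)$ let $P\langle i\rangle$ be its image under the linear map $z^kw^l\mapsto X_{i,k}X_{i,l}$.

\begin{proposition}\label{pr:quad}
The $Y_k$ can be chosen so that each $Y_k$ fixes all $\eta_i$ and all $X^\pm_{j,l}$ with $j\ne k$, and so that for $i\sim j$
\begin{gather}
\qb{X_{i,k}}{X_{j,l+1}}+\ep_{ij}\qb{X_{j,l}}{X_{i,k+1}}=0,\label{eq:mixed}\\
[\eta_i,X^+_{j,l}]=[b_{ij}]X^+_{j,l+1},\qquad[\eta_i,X^-_{j,l}]=-[b_{ij}]CX^-_{j,l+1}.\label{eq:eta}
\end{gather}
This determines the $X^\pm_{i,k}$ up to the simultaneous change $X^\pm_{i,k}\mapsto(-1)^kX^\pm_{i,k}$. Moreover $(fP_i)\langle i\rangle=0$ for all symmetric Laurent polynomials $f$, where
\[
P_i=1,\qquad P_i=z-v_iw,\qquad P_i=z^2-c_izw+v_iw^2
\]
for $i$ isotropic, even, black respectively, with some $c_i\in\CC$.
\end{proposition}

\begin{proof}
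\emph{Step 1.} Start with any choice of the $Y_k$, and let $i\sim j$. The elements $\qb{E_i}{X_{j,1}}$ and $\qb{E_j}{X_{i,1}}$ are nonzero, being translates of $\pm\qb{E_i}{E_j}$ and $\pm\qb{E_j}{E_i}$. They lie in the component of $U[\omega_i+\omega_j]$ of degree $\al_i+\al_j+\delta$, which has dimension at most one by Lemma~\ref{le:Y}(4). Translating, we get
\[
\qb{X_{i,k}}{X_{j,l+1}}=-\ep_{ij}c_{ij}(k,l)\qb{X_{j,l}}{X_{i,k+1}},\qquad c_{ij}(k,l)\in\CC^\times .
\]
Take $k=-1$. Bracket this equation with $X^-_{i,1}$, and its image under $\Psi$ with $E_i$. By Lemma~\ref{le:Y}(3) the results are
\begin{equation}\label{eq:eta0}
\begin{aligned}
{}[\eta_i,X^+_{j,l}]&=c_{ij}(-1,l)^{-1}[b_{ij}]X^+_{j,l+1},\\
[\eta_i,X^-_{j,l}]&=-c_{ij}(-1,-l-1)[b_{ij}]CX^-_{j,l+1}.
\end{aligned}
\end{equation}
In particular $\eta_i\ne0$. Since $\eta_i$ commutes with $[E_j,F_j]$, we obtain
\begin{equation}\label{eq:eigen}
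Y_j(\eta_j)=c_{ij}(-1,0)\,c_{ij}(-1,-1)\,\eta_j .
\end{equation}

\emph{Step 2.} Fix $k$. By \eqref{eq:eigen} and Lemma~\ref{le:Y}(1), $Y_k(\eta_j)=\kappa_j\eta_j$ for all $j$, with $\kappa_j=\pm1$ if $j\ne k$. For $i\sim j$, \eqref{eq:eta0} gives
\[
[\eta_i,\Psi(\eta_j)]=C^{-1}K_j\bigl(a[E_j,F_j]+a'C[X^+_{j,-1},X^-_{j,1}]\bigr),\qquad aa'\ne0 .
\]
This is a nonzero element of $U^0$, and an eigenvector of $Y_k$ with eigenvalue $\kappa_i\kappa_j$. But $Y_k$ permutes the $K_\mu$, with all orbits trivial or infinite. Hence $\kappa_i\kappa_j=1$, and all $\kappa_j$ equal one and the same sign.

Composing $Y_k$ with a sign automorphism, we can make it fix all $\eta_j$ and all $E_j$, $j\in I\setminus\{k\}$. By \eqref{eq:eta0} it then fixes all $X^\pm_{j,l}$ with $j\ne k$. Once this is done for each $k$, the numbers $c_{ij}(k,l)=c_{ij}$ are constant, and $c_{ij}=c_{ji}=\pm1$ by \eqref{eq:eigen}.

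\emph{Step 3.} The remaining freedom is to replace $X^\pm_{k,l}$ by $(-1)^lX^\pm_{k,l}$ for any chosen $k$, which changes the signs of all $c_{kj}$. So we can arrange $c_{ij}=1$ on a spanning tree, with the stated uniqueness. If $\{i,j,k\}$ is a triangle, then
\[
[u_{kj},X^-_{i,1}]=-c_{ij}[b_{ij}]\qb{E_k}{X_{j,1}}K_iC^{-1},
\]
and Lemma~\ref{le:three} gives $c_{ij}c_{jk}c_{ik}=1$. By (F1), all $c_{ij}$ are now equal to $1$.

\emph{Step 4.} If $i$ is isotropic, then $P_i\langle i\rangle=E_i^2=0$. If $i$ is even, then $U[\omega_i]$ vanishes in degree $2\al_i+\delta$, so $\qb{E_i}{X_{i,1}}=0$. If $i$ is black, then $U[2\omega_i]$ is spanned by $X_{i,1}^2$ in degree $2\al_i+2\delta$, and it contains $\qb{E_i}{X_{i,2}}$. Thus $P_i\langle i\rangle=0$ in all cases. The maps $Y_i^{\pm1}$ and $[\eta_j,\cdot\,]$, $j\sim i$, act on the polynomials as multiplication by $(zw)^{\pm1}$ and $[b_{ij}](z+w)$. These generate all symmetric Laurent polynomials.
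\end{proof}

\subsection{Imaginary root vectors}

Fix the $Y_k$ as in Proposition~\ref{pr:quad}. Put $\psi^+_{i,0}=K_i$, $\psi^+_{i,n}=\hq C^n[E_i,X^-_{i,n}]$ for $n>0$, and $\psi^+_{i,n}=0$ for $n<0$. Let $\psi^-_{i,-n}=\Psi(\psi^+_{i,n})$ and $\psi_i^\pm(t)=\sum_{n\ge0}\psi^\pm_{i,\pm n}t^n$. Lemma~\ref{le:Y}(2) shows that $\psi^+_{i,n}\in K_iU^+$. Define
\[
g_{ij}(u)=\begin{cases}\dfrac{v_i-c_iu+u^2}{1-c_iu+v_iu^2}&\text{if $i=j$ is black,}\\[3mm]
\dfrac{q^{b_{ij}}-u}{1-q^{b_{ij}}u}&\text{otherwise.}\end{cases}
\]
Let $S_+,S_-$ be the $\CC[C^{\pm1}]$-linear shifts $S_+X^+_{j,l}=X^+_{j,l+1}$ and $S_-X^-_{j,l}=CX^-_{j,l+1}$.

\begin{proposition}\label{pr:psi}
The algebra $U$ is generated by $U^0$ and the $X^\pm_{i,k}$, and
\begin{gather}
\hq\,[X^+_{i,k},X^-_{i,l}]=C^{-l}\psi^+_{i,k+l}-C^{-k}\psi^-_{i,k+l},\label{eq:XX}\\
\psi_i^+(t)X^\pm_{j,l}=\bigl(g_{ij}(tS_\pm)^{\pm1}X^\pm_{j,l}\bigr)\psi_i^+(t).\label{eq:psiX}
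\end{gather}
\end{proposition}

\begin{proof}
Let $(A_n)$ be the statement that $Y_i(\psi^+_{i,m})=C\psi^+_{i,m}$ for all $i$ and all $m\le n$. It implies \eqref{eq:XX} for $|k+l|\le n$. Proposition~\ref{pr:quad} gives $(A_1)$.

\emph{Step 1: $(A_n)$ implies \eqref{eq:psiX} modulo $t^{n+1}$.} We treat the upper sign. The lower sign follows in the same way from the $\Psi$-images of the quadratic relations. Write $\psi_m=\psi^+_{i,m}$ and $X_l=X_{j,l}$, and let $1\le m\le n$.

If $i\neq j$ and $b_{ij}=0$, then $X_l$ supercommutes with all $X^\pm_{i,k}$. If $i=j$ is isotropic, bracketing $X_l^2=0$ with $X^-_{i,m-l}$ gives $[\psi_m,X_l]=0$. If $i\sim j$, bracket \eqref{eq:mixed} for $k=-1$ with $X^-_{i,m}$. If $i=j$ is even, bracket $\qb{X_l}{X_{l+1}}=0$ with $X^-_{i,m-l-1}$. In the last two cases the terms with $K_i^{-1}$, present only for $m=1$, cancel, and we get the required equation
\[
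\psi_mX_l-q^{b_{ij}}\psi_{m-1}X_{l+1}=q^{b_{ij}}X_l\psi_m-X_{l+1}\psi_{m-1}.
\]
If $i=j$ is black, bracket $((zw)^lP_i)\langle i\rangle=0$ with $X^-_{i,m-l-2}$. For $m\ge2$ this gives in the same way
\[
\psi_mX_l-c_i\psi_{m-1}X_{l+1}+v_i\psi_{m-2}X_{l+2}
=v_iX_l\psi_m-c_iX_{l+1}\psi_{m-1}+X_{l+2}\psi_{m-2}.
\]
For $m=1$, let $a_l$ be the difference of the two sides. The bracket expresses $C^{2l+1}a_l$ as a combination of $X_{l+2}\psi^-_{i,-1}$, $\psi^-_{i,-1}X_{l+2}$ and $C^{-1}K_i^{-1}X_{l+1}$. For $l\ge0$ these lie in $\sum_\mu U^-K_\mu U^+$, where $\mu$ runs over a finite set independent of $l$, whereas $a_l\in K_iU^+$. So $a_l=0$ for large $l$. Since $Y_i(a_l)=Ca_{l+1}$, it vanishes for all $l$.

\emph{Step 2: generation.} Let $U^D$ be the subalgebra generated by $U^0$ and the $X^\pm_{i,k}$. By Step 1 for $n=1$, we have $[\eta_i,F_j]\in\CC\, CX^-_{j,1}\subset U^+K_j$ for $j\in I$. So $\eta_i$ lies in
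\[
W=\{u\in U^D\cap U^+\mid\partial'_ju=0\text{ for all }j\in I\}.
\]
The space $W$ is stable under the $\partial_j$, $j\in I$, because $\partial_ju=[u,F_j]K_j^{-1}$ on it. Choose a nonzero $u\in W$ of degree $\al_0+\mu$ with $\mu\in Q_+$ minimal. Then $\partial_ju=0$ for $j\in I$. By (N), $\partial'_0u$ is nonzero. It has degree $\mu$ and is killed by $\partial_0$ and all $\partial_j$, so $\mu=0$. Thus $E_0\in U^D$, and $F_0\in U^D$ by $\Psi$.

\emph{Step 3: $(A_n)$ implies $(A_{n+1})$.} Choose $j\sim i$ and let $D=[\eta_j,\cdot\,]$. By \eqref{eq:eta},
\[
D(\psi^+_{i,m})=[b_{ij}]\bigl(C^{-1}Y_i(\psi^+_{i,m+1})-\psi^+_{i,m+1}\bigr)\qquad(m\ge1).
\]
So $D(\psi^+_{i,m})=0$ for $m<n$, and we must prove this for $m=n$. On the elements $X^\pm_{k,l}$ the derivation $D$ is a multiple of the shift, for every $k\in I$. Applying it to \eqref{eq:psiX} modulo $t^{n+1}$ therefore shows that $K_i^{-1}D(\psi^+_{i,n})$ commutes with all $X^\pm_{k,l}$. This element lies in $U^+$, has degree $(n+1)\delta$, and is central by Step 2. By (N) it is zero.
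\end{proof}

For $n>0$ the shifts $S_+$ and $S_-$ have the same effect on $[X^+_{j,0},X^-_{j,n}]$, by \eqref{eq:XX}. So \eqref{eq:psiX} shows that all $\psi^+_{i,m}$ commute with each other. Define $\bar h_{i,r}$ and $\tilde B_{ij}(r)=-\tilde B_{ij}(-r)$ by
\[
\psi_i^\pm(t)=K_i^{\pm1}\exp\Bigl(\pm\hq\sum_{r>0}\bar h_{i,\pm r}t^r\Bigr),\qquad
\log\frac{g_{ij}(u)}{g_{ij}(0)}=\hq\sum_{r>0}\frac{\tilde B_{ij}(r)}ru^r .
\]
Taking logarithms in \eqref{eq:psiX} and using $\Psi$, we get
\begin{equation}\label{eq:hX}
[\bar h_{i,r},X^\pm_{j,l}]=\pm\frac{\tilde B_{ij}(r)}rC^{(r\mp|r|)/2}X^\pm_{j,l+r}.
\end{equation}
With \eqref{eq:XX}, this gives $[\bar h_{i,r},\psi_j^-(t)]=-\frac1r\tilde B_{ij}(r)(C^r-C^{-r})t^r\psi_j^-(t)$ for $r>0$. Hence
\begin{equation}\label{eq:hh}
[\bar h_{i,r},\bar h_{j,s}]=\delta_{r,-s}\frac{\tilde B_{ij}(r)}r\,\frac{C^r-C^{-r}}{\hq}.
\end{equation}

\subsection{Triangular decomposition and black vertices}

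Let $N^\pm$ be the subalgebra generated by the $X^\pm_{i,k}$, and $H^\pm\subset U^\pm$ the subalgebra generated by the $\bar h_{i,\pm r}$ with $r>0$. Each $Y_k$ fixes $H^\pm$ pointwise.

\begin{proposition}\label{pr:tri}
Multiplication $N^-\otimes H^-\otimes U^0\otimes H^+\otimes N^+\to U$ is bijective.
\end{proposition}

\begin{proof}
Surjectivity follows from Proposition~\ref{pr:psi}, \eqref{eq:hX} and \eqref{eq:hh}. Let $Y=\prod_iY_i$, and fix finitely many elements of $N^\pm$. For large $n$, the map $Y^{-n}$ sends those of $N^+$ into $U^{\le0}$ and those of $N^-$ into $U^{\ge0}$. By the triangular decomposition of $U$, multiplication is therefore injective on $H^+\otimes N^+$ and on $N^-\otimes H^-$. For large $n$, the map $Y^n$ sends any given elements of $H^+N^+$ into $U^+$, and those of $N^-H^-$ into $U^-$. Injectivity follows.
\end{proof}

\begin{lemma}\label{le:black}
If $i$ is black, then $c_i=v_i^2+v_i^{-1}$ and $\qb{X_{i,k}}{\qb{X_{i,k}}{X_{i,k+1}}}=0$. Consequently $\tilde B(r)=B(r)$.
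\end{lemma}

\begin{proof}
We drop the index $i$ from $X$, $K$, $v$, $c$, and let $y=\qb{X_0}{X_1}\in U[\omega_i]$. First we show that $y\ne0$.

Let $u$ be the root vector of degree $2\al_i+\delta$ in $U[\omega_i]$. Extending its gallery at either end shows that $u\in U[\lambda]$ for all $\lambda\ge\omega_i$, and that $Y^n(u)\in U^+$ for $n\ge0$. Decompose $u$ by Proposition~\ref{pr:tri}. Applying $Y^n$ for large $n$ shows that $u\in H^+N^+$. Applying $Y^{-n}$ then shows that $u\in N^+$.

Suppose that $y=0$. As in Step 4 of Proposition~\ref{pr:quad}, all symmetric multiples of $z+vw$ then give relations. Hence $u=\sum_{k\ge0}a_kX_{-k}X_{k+1}$. Let $k$ be maximal with $a_k\ne0$. Then $Y_i^{-k-1}(u)\in a_kX_{-2k-1}E_i+U^{\le0}$, which contradicts $u\in U[(k+1)\omega_i]$. So $y\neq0$, and $y\doteq u$.

In degree $3\al_i+\delta$ the algebra $U[\omega_i]$ is spanned by $X_0y$, so $yX_0=\kappa X_0y$ for a scalar $\kappa$. By Proposition~\ref{pr:psi},
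\[
\hq[y,F_i]=\gamma KX_1,\qquad\gamma=v^{-2}-1-cv^{-1}(1-v^{-1}).
\]
Bracketing $yX_0=\kappa X_0y$ with $F_i$ gives
\[
y(K-K^{-1})-\gamma KX_1X_0=\kappa\bigl(\gamma X_0KX_1+(K-K^{-1})y\bigr).
\]
The terms with $K^{-1}$ give $\kappa=v^2$, that is, $\qb{X_0}{y}=0$. The terms with $K$ give $\gamma=v^{-3}-v$, that is, $c=v^2+v^{-1}$. Hence
\[
g_{ii}(t)=\frac{(v^2-t)(v^{-1}-t)}{(1-v^2t)(1-v^{-1}t)},
\]
which yields $\tilde B_{ii}(r)=B_{ii}(r)$. For the other entries the equality is immediate.
\end{proof}

\section{Second realization of the quantum affine superalgebras}

\subsection{Definition}

Let $U_q^+(\g)\subset U^+$ be generated by the $E_i$ with $i\in I$. It is the positive part of the finite type quantum superalgebra. Let $\cS_\Pi$ be any set of $Q$-homogeneous noncommutative polynomials generating its ideal of relations. Explicit finite sets of this kind are known, see \cite{Ya,An1,AAY,AA}. The following definition does not depend on the choice.

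\begin{defin}\label{de:D}
Let $\cD=\cD_\Pi$ be the $\hat Q$-graded $\CC$-algebra generated by $K_\mu$, $x^\pm_{i,k}$, $h_{i,r}$, of degrees $0$, $\pm\al_i+k\delta$, $r\delta$, where $\mu\in\hat Q$, $i\in I$, $k\in\Z$, $r\in\Z\setminus\{0\}$. Put $C=K_\delta$, $K_i=K_{\al_i}$, $v_i=q^{b_{ii}}$, and
\[
\sum_{n\in\Z}\psi^\pm_{i,\pm n}t^n=K_i^{\pm1}\exp\Bigl(\pm\hq\sum_{r>0}h_{i,\pm r}t^r\Bigr).
\]
The relations are \eqref{eq:K} and the following.
\begin{gather}
[h_{i,r},h_{j,s}]=\delta_{r,-s}\frac{B_{ij}(r)}r\,\frac{C^r-C^{-r}}{\hq},\tag{D1}\\
[h_{i,r},x^\pm_{j,l}]=\pm\frac{B_{ij}(r)}rC^{(r\mp|r|)/2}x^\pm_{j,l+r},\tag{D2}\\
[x^+_{i,k},x^-_{j,l}]=\delta_{ij}\bigl(C^{-l}\psi^+_{i,k+l}-C^{-k}\psi^-_{i,k+l}\bigr)/\hq,\tag{D3}\\
[x^\pm_{i,k},x^\pm_{j,l}]=0\quad\text{if }b_{ij}=0.\tag{D4}
\end{gather}
If $i\sim j$, or if $i=j$ is even,
\begin{equation}
\qb{x^\pm_{i,k}}{x^\pm_{j,l\pm1}}+\ep_{ij}\qb{x^\pm_{j,l}}{x^\pm_{i,k\pm1}}=0.\tag{D5}
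\end{equation}
If $i$ is black,
\begin{equation}\tag{D6}
\begin{gathered}
\operatorname*{Sym}_{k,l}\bigl(x^\pm_{i,k\pm2}x^\pm_{i,l}-(v_i^2+v_i^{-1})x^\pm_{i,k\pm1}x^\pm_{i,l\pm1}+v_ix^\pm_{i,k}x^\pm_{i,l\pm2}\bigr)=0,\\
\qb{x^\pm_{i,k}}{\qb{x^\pm_{i,k}}{x^\pm_{i,k\pm1}}}=0.
\end{gathered}
\end{equation}
Finally,
\begin{gather}
P\bigl((x^\pm_{i,\lambda_i})_{i\in I}\bigr)=0\qquad\text{for }P\in\cS_\Pi,\ \lambda\in\Z^I,\tag{D7}\\
\textstyle\sum_ia_ih_{i,r}=0\qquad\text{for }(a_i)\in\ker B(r).\tag{D8}
\end{gather}
\end{defin}

By Lemma~\ref{le:det}, (D8) is empty outside type $A(n,n)$. Let $\cD^\pm$ be the subalgebra generated by the $x^\pm_{i,k}$, and $\cD^0$ the one generated by the $K_\mu$ and $h_{i,r}$. Then $\cD=\cD^-\cD^0\cD^+$.

Serre relations are usually written in symmetrized form. Given $P\in\cS_\Pi$ of degree $\sum n_j\al_j$ and integers $k_{j,1},\dots,k_{j,n_j}$ for each $j$, substitute $x^\pm_{j,k_{j,1}},\dots,x^\pm_{j,k_{j,n_j}}$ for the occurrences of $E_j$ in each monomial, in all possible orders, and sum. We call the results the \emph{symmetrizations} of $P$.

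\begin{lemma}\label{le:sym}
Fix $i\in I$. In the presence of \eqref{eq:K} and {\rm(D2)}, the relations {\rm(D7)} with $\lambda_i=0$ imply that all symmetrizations vanish, and hence all of {\rm(D7)}. Outside type $A(n,n)$, the relations with $\lambda=0$ suffice.
\end{lemma}

\begin{proof}
Attach a variable $z_{j,s}$ to the $s$-th occurrence of $E_j$, with exponents recording modes. The symmetrizations of $P$ span $\Lambda P$, where $\Lambda$ is the ring of Laurent polynomials symmetric in each family $(z_{j,s})_s$. This ring is generated by the power sums $p_{j,r}$, $r\ne0$. Up to a power of $C$ and a nonzero scalar, $[h_{k,r},\cdot\,]$ acts as multiplication by $\sum_jB_{kj}(r)p_{j,r}$. This proves the lemma if all $B(r)$ are invertible.

In type $A(n,n)$, note that the ideal generated by the symmetrizations does not depend on $\cS_\Pi$. By \cite{AAY} we may take relations of degrees $2\al_j$, $\al_j+\al_k$, $2\al_j+\al_{j\pm1}$ and $\al_{j-1}+2\al_j+\al_{j+1}$. For each of them there is an end vertex $e$ with $n_e=0$, or with $n_e=1$ and $e\ne i$. Then $p_{e,r}$ is zero or merely shifts $\lambda_e$. By Lemma~\ref{le:det}, all other $p_{j,r}$ are obtained from $p_{e,r}$ and the $[h_{k,r},\cdot\,]$.
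\end{proof}

\begin{proposition}\label{pr:F}
There is a surjective graded homomorphism $\cF:\cD\to U$ with
\[
\cF(K_\mu)=K_\mu,\qquad\cF(x^\pm_{i,k})=X^\pm_{i,k},\qquad\cF(h_{i,r})=\bar h_{i,r}.
\]
If $\cF$ is injective on subspaces $M^\pm\subset\cD^\pm$, then it is injective on $M^-\cD^0M^+$.
\end{proposition}

\begin{proof}
Relation (D7), and (D4) for $i\ne j$, hold by translation. For $r>0$, the image of the left side of (D8) is a central element of $U^+$, by Proposition~\ref{pr:psi} and \eqref{eq:hX}. So it vanishes by (N). The other relations and surjectivity follow from Section~4 and $\Psi$.

For each $r>0$ choose a basis of $\CC^I/\ker B(r)$, and take the corresponding combinations of the $\bar h_{i,r}$. By \eqref{eq:hh}, the brackets with suitable combinations of the $\bar h_{j,-r}$ act on polynomials in these elements as partial derivatives, multiplied by the non-zero-divisor $C^r-C^{-r}$. So these elements are algebraically independent. The same holds for $r<0$. Now use Proposition~\ref{pr:tri}.
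\end{proof}

The automorphisms $\Psi$ and $Y_i$ visibly lift to $\cD$. The lift of $Y_i$ sends $x^\pm_{i,k}$ to $x^\pm_{i,k\pm1}$ and fixes the other $x^\pm_{j,k}$. By the uniqueness in Proposition~\ref{pr:quad}, the kernel of $\cF$ does not depend on any choice. Put $J=\cD^+\cap\ker\cF$ and
\[
\Sigma_\Pi=\{\beta\in Q_+\mid J_{\beta+k\delta}\ne0\text{ for some }k\}.
\]
Then $0\notin\Sigma_\Pi$. By Proposition~\ref{pr:F} and $\Psi$, \emph{the map $\cF$ is an isomorphism if $\Sigma_\Pi$ is empty}. From now on $x_{i,k}=x^+_{i,k}$.

\subsection{Minimal degrees in the kernel}

Let $\beta$ be a minimal element of $\Sigma_\Pi$ for the order defined by $Q_+$, and let $0\ne u\in J_{\beta+k\delta}$. The element $[u,x^-_{i,0}]$ lies in $\ker\cF$ and in $\sum_l\cD^0\cD^+_{\beta-\al_i+l\delta}$. Minimality and Proposition~\ref{pr:F} give
\begin{equation}\label{eq:sing}
[u,x^-_{i,0}]=0\qquad(i\in I).
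\end{equation}
So \eqref{eq:sl2} applies to $u$ in $\cD$.

\begin{lemma}\label{le:even}
If $i$ is not isotropic, then $N=-2(\al_i,\beta)/b_{ii}$ is nonnegative and $\beta+N\al_i\in\Sigma_\Pi$.
\end{lemma}

\begin{proof}
The elements on which $\ad x_{i,0}$ acts nilpotently form a subalgebra. It contains $x_{j,l}$ for $j\ne i$ by (D7), and $x_{i,1}$ by (D5) or (D6). For $l\ge2$, the same two relations express $\qb{x_{i,0}}{x_{i,l}}$ through $x_{i,1},\dots,x_{i,l-1}$. So the subalgebra contains all $x_{i,l}$ with $l\ge1$. After applying a power of $Y_i$, we may assume that it contains $u$.

Let $n$ be maximal with $(\ad x_{i,0})^nu\ne0$. This element lies in $J$. By \eqref{eq:sl2} we have $q_{\al_i}^nq^{2(\al_i,\beta)}=1$, and so $n=N$ by \eqref{eq:q}.
\end{proof}

For isotropic $i$, put $y_{j,l}=\qb{x_{i,0}}{x_{j,l}}$. Let $R_i\subset\cD^+$ be the subalgebra generated by the $x_{j,l}$ and $y_{j,l}$ with $j\ne i$. Note that $(\ad x_{i,0})y_{j,l}=0$, and that $y_{j,l}=0$ unless $j\sim i$.

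\begin{lemma}\label{le:R}
If $i$ is isotropic, then $u\in R_i$.
\end{lemma}

\begin{proof}
The elements $e_k=x_{i,k}$ anticommute. For a finite set $S\subset\Z$ let $e_S$ be the increasing product of the $e_k$, $k\in S$. For $j\sim i$, (D5) gives
\[
e_kx_{j,l}\in\CC y_{j,k+l}+\sum_{a,b}\CC x_{j,a}e_b.
\]
Using this twice, together with $e_0y_{j,l}\doteq y_{j,l}e_0$, one can also move $e_k$ to the right of $y_{j,l}$. Hence $\cD^+=\sum_SR_ie_S$.

We claim that $\sum_Sr_Se_S\in J$, with $r_S\in R_i$, implies $r_S\in J$ for all $S$. Applied to $u$, the claim and the minimality of $\beta$ give $r_S=0$ for $S\neq\emptyset$, which proves the lemma.

To prove the claim we work in $U$ and omit $\cF$ from the notation. Take a nontrivial homogeneous relation $\sum r_Se_S=0$ in which as few indices as possible occur. Let $L_m=\sum_{n\le m}\CC[C^{\pm1}]\psi^+_{i,n}N^+$. By \eqref{eq:XX} and \eqref{eq:psiX}, we have $[R_i,X^-_{i,m}]\subset L_m$ for $m>0$.

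Suppose that the largest index $k$ which occurs is positive. For large $m$, the bracket of the relation with $X^-_{i,m}$ is, modulo $L_{m+k-1}$, a nonzero multiple of
\[
C^{-m}\psi^+_{i,m+k}\sum_{S\ni k}r_Se_{S\setminus\{k\}}.
\]
The $\psi^+_{i,n}$, $n\geq0$, have distinct degrees and are nonzero, since the $\bar h_{i,r}$ ($r>0$) are algebraically independent. By Proposition~\ref{pr:tri} the last sum vanishes, and this relation has fewer indices. If the smallest index is negative, argue in the same way with $m\to-\infty$ and $\psi^-$.

So the relation is $r+r'e_0=0$. By \eqref{eq:sl2}, $[R_i,F_i]\subset N^+K_i$. Bracketing with $F_i$ and taking the coefficient of $K_i^{-1}$ gives $r'=0$. Then $r=0$, a contradiction.
\end{proof}

\begin{lemma}\label{le:rank2}
Let $i$ be isotropic and $j\ne i$. Then $\cF$ is injective on the subalgebra $\cD_{ij}$ generated by $\cD^0$ and all $x^\pm_{i,k}$, $x^\pm_{j,k}$.
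\end{lemma}

\begin{proof}
Otherwise, by Proposition~\ref{pr:F} and $\Psi$, the set $\Sigma_\Pi$ has a minimal element $\beta=n\al_i+m\al_j$. Choose $u$ as above. If $b_{ij}=0$, then $n=0$ by Lemma~\ref{le:R}. Lemma~\ref{le:even} or \ref{le:R} at $j$ then gives $m=0$, which is absurd.

Let $i\sim j$. By Lemma~\ref{le:R}, $n\le m$. If $n=m$, then $u$ is a polynomial in the $y_{j,l}$, so $(\ad x_{i,0})u=0$. Then \eqref{eq:sl2} gives $q^{2mb_{ij}}=1$, which is false. Thus $n<m$. If $j$ is isotropic, then $m<n$ by symmetry. If not, Lemma~\ref{le:even} and (F2) give $2m\le m_{ji}n\le2n$. Both cases are contradictory.
\end{proof}

\subsection{Odd reflections}

Let $i$ be isotropic and let $\Pi'$ be the reflection of $\Pi$ at $\al_i$. Primes denote objects attached to $\Pi'$. The alcoves $A=A_\Pi$ and $A'=A_{\Pi'}$ are adjacent. Let $T=T_{A,A'}:U'\to U$.

\begin{proposition}\label{pr:Theta}
There is a graded homomorphism $\Theta:\cD'\to\cD$ such that $\cF\Theta=T\cF'$ and $R_i\subset\Theta(\cD'^+)$.
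\end{proposition}

\begin{proof}
\emph{Definition on generators.} For $j\ne i$ we have $\omega'_j=\omega_j$. Both $TY'_j$ and $Y_jT$ agree with $T_{A,A'-\omega_j}\tau_{\omega_j}$ up to sign automorphisms. Hence
\[
T(X'^\pm_{j,l})\doteq(\ad X^\pm_{i,0})^{m_{ij}}X^\pm_{j,l}\qquad(j\ne i).
\]
Let $\Theta(x'^\pm_{j,l})$ be the corresponding multiple of $(\ad x^\pm_{i,0})^{m_{ij}}x^\pm_{j,l}$.

It also follows that $T(X'^\pm_{i,k})$ and $T(\bar h'_{j,r})$, for all $j\in I$, are eigenvectors of $Y_\omega$, where $\omega=\sum_{j\ne i}\omega_j$. By Proposition~\ref{pr:tri}, $U$ is the direct sum of the spaces $N^-_\mu\cF(\cD^0)N^+_\nu$, and $Y_\omega$ permutes these by applying $\tau_\omega$ to $\mu$ and $\nu$. So an eigenvector only has components with $\mu,\nu\in\Z\al_i+\Z\delta$. By Lemma~\ref{le:rank2}, it has a unique preimage in the subalgebra generated by $\cD^0$ and the $x^\pm_{i,k}$. This defines $\Theta(x'^\pm_{i,k})$ and $\Theta(h'_{j,r})$. In particular
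\[
\Theta(x'^+_{i,0})\doteq K_i^{-1}x^-_{i,0},\qquad\Theta(x'^-_{i,0})\doteq x^+_{i,0}K_i.
\]
Finally let $\Theta(K_\mu)=K_\mu$.

\emph{Relations.} Each defining relation of $\cD'$, evaluated on these elements, gives an element of $\ker\cF$. It suffices to place that element in a subspace on which $\cF$ is injective.

(a) Suppose that the generators $x'^\pm$ in the relation involve at most one vertex $j\ne i$. Then the element lies in some $\cD_{ij}$, and Lemma~\ref{le:rank2} applies. This covers \eqref{eq:K}, (D1), (D2), (D6), (D8), and part of (D3)--(D5).

(b) For $\lambda\in\Z^I$ let $\cD_\lambda$ be generated by the $K_\mu$ and the $x^\pm_{j,\pm\lambda_j}$, $j\in I$. By (D3), (D7) and Proposition~\ref{pr:F}, $\cF$ is injective on $\cD_\lambda$. If $\lambda_i=0$, then $\cD_\lambda$ contains all $\Theta(x'^\pm_{j,\pm\lambda_j})$. This proves (D3) and (D4) for two distinct vertices other than $i$, and (D7) for $\lambda_i=0$. Lemma~\ref{le:sym} gives the rest of (D7).

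(c) There remains (D5) for distinct $j,k\ne i$ with $b'_{jk}\ne0$. By $\Psi$ it is enough to treat the upper sign. The relation is a combination of the four monomials
\begin{equation}\label{eq:four}
x'_{j,a}x'_{k,b+1},\quad x'_{k,b+1}x'_{j,a},\quad x'_{k,b}x'_{j,a+1},\quad x'_{j,a+1}x'_{k,b}.
\end{equation}
Their images in $U'$ span a space of dimension at least three. Indeed, after translating to $a=b=-1$, the elements $X'_{j,-1}E'_k$, $X'_{k,-1}E'_j$ and $\qb{X'_{j,-1}}{E'_k}$ are nonzero and lie in $U'^{\le0}E'_k$, $U'^{\le0}E'_j$ and $U'^{\le0}$ respectively. So it suffices to find one nontrivial linear relation among the values of \eqref{eq:four} in $\cD$.

If neither $j$ nor $k$ is adjacent to $i$, use (D5) in $\cD$. If exactly one is, apply $\ad x_{i,0}$ to (D5). If both are, then Lemma~\ref{le:three} and (D7) give
\[
\qb{x_{k,b}}{\qb{x_{j,a}}{x_{i,1}}}\doteq\qb{x_{j,a}}{\qb{x_{k,b}}{x_{i,1}}}.
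\]
By (D5) this reads $\qb{x_{k,b}}{y_{j,a+1}}\doteq\qb{x_{j,a}}{y_{k,b+1}}$. Applying $\ad x_{i,0}$ gives the desired relation, with four nonzero coefficients.

Thus $\Theta$ exists. The algebra $\Theta(\cD'^+)$ contains $K_i^{-1}x^-_{i,0}$, all $y_{j,l}$, and the $x_{j,l}$ with $j\ne i$, $b_{ij}=0$. For $j\sim i$ it contains $x_{j,l}\doteq\qb{y_{j,l}}{K_i^{-1}x^-_{i,0}}$, by \eqref{eq:br} and \eqref{eq:sl2}. So it contains $R_i$.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{th:main}
Let $\g$ be a basic Lie superalgebra of rank at least two, let $\Pi$ be any base of its root system, and assume \eqref{eq:q}. Then $\cF:\cD_\Pi\to U$ is an isomorphism of $\hat Q$-graded algebras, and multiplication $\cD^-\otimes\cD^0\otimes\cD^+\to\cD_\Pi$ is bijective.
\end{theorem}

\begin{proof}
Let $\Pi'$ be the reflection of an arbitrary base $\Pi$ at $\al_i$. We first show:
\begin{equation}\label{eq:survive}
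\text{every minimal element $\beta$ of $\Sigma_\Pi$ belongs to $\Sigma_{\Pi'}$.}
\end{equation}
If $i$ is not isotropic, the orthogonal reflection $s_i$ preserves the form and the parity and maps $\Pi$ to $\Pi'$. So $\Sigma_{\Pi'}=s_i\Sigma_\Pi$, and $s_i\beta\in\Sigma_\Pi$ by Lemma~\ref{le:even}. If $i$ is isotropic, take $0\neq u\in J_{\beta+k\delta}$. By Lemma~\ref{le:R} and Proposition~\ref{pr:Theta}, $u=\Theta(u')$ for some $u'\in\cD'^+$ of the same degree. Then $u'\ne0$ and $T\cF'(u')=0$, so $\beta\in\Sigma_{\Pi'}$.

Suppose now that some $\Sigma_\Pi$ is nonempty. By \eqref{eq:survive} all of them are. Each has finitely many minimal elements, by Dickson's lemma. Choose a line $\xi_t=\xi+t\zeta$ in $V$ which meets the hyperplanes of $\Phi$ one at a time, with $\zeta$ on none of them. On the closed interval where $\xi_t$ lies in the closed chamber of $\Pi$, put
\[
f(t)=\min\{\xi_t(\beta)\mid\beta\in\Sigma_\Pi\}\ge0 .
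\]
The minimum is attained at a minimal element of $\Sigma_\Pi$.

Consider two consecutive intervals, belonging to $\Pi$ and $\Pi'$. Let $M$ be the union of the sets of minimal elements of $\Sigma_\Pi$ and $\Sigma_{\Pi'}$. By \eqref{eq:survive}, $M\subset\Sigma_\Pi\cap\Sigma_{\Pi'}$. So $f(t)=\min_{\beta\in M}\xi_t(\beta)$ on both intervals. Hence $f$ is well defined and concave on $\mathbb R$. Being nonnegative, it is constant.

But for large $t$ the point $\xi_t$ lies in the chamber containing $\zeta$, and $\zeta(\beta)>0$ for all $\beta$ in the corresponding set $\Sigma_\Pi$. So $f(t)\to\infty$, a contradiction. Thus every $\Sigma_\Pi$ is empty and $\cF$ is an isomorphism. The last assertion is Proposition~\ref{pr:tri}.
\end{proof}

\subsection{The distinguished diagrams of $F(4)$ and $G(3)$}

\begin{corollary}\label{co:FG}
Let $\g$ be $F(4)$ or $G(3)$, let $(b_{ij})$ be as in \eqref{eq:FG}, and let $q$ not be a root of unity. Then $U$ is presented by the generators $K_\mu$, $x^\pm_{i,k}$, $h_{i,r}$, the relations \eqref{eq:K} and {\rm(D1)--(D5)}, and
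\[
\operatorname*{Sym}_{k_1,\dots,k_n}(\ad x^\pm_{i,k_1})\cdots(\ad x^\pm_{i,k_n})\,x^\pm_{j,l}=0
\qquad(i\ne1,\ i\sim j,\ n=1-2b_{ij}/b_{ii}).
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{th:main} and Lemma~\ref{le:sym}, it suffices to show that $E_1^2$ and the $(\ad E_i)^{m_{ij}+1}E_j$, for $i\ne1$ and $j\neq i$, define $U_q^+(\g)$. This is known, see \cite{Ya,AA}; we recall the Gabber--Kac argument.

These elements are primitive, so they define a braided Hopf algebra mapping onto $U_q^+(\g)$. Suppose that the kernel contains $u\ne0$, of minimal degree $\beta=\sum n_i\al_i$. Then $u$ is primitive, so it is fixed by the square of the antipode. That square acts in degree $\beta$ as $q^{(\beta,\beta)-\sum n_ib_{ii}}$. Hence $(\beta,\beta)=\sum n_ib_{ii}$. The argument of Lemma~\ref{le:even} gives $(\al_i,\beta)\le0$ for $i\ne1$, and $(\al_1,\beta)=-n_2\le0$. So $(\beta,\beta)\le0$, which forces $\beta\in\Z\al_1$. The kernel is zero in these degrees, a contradiction.
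\end{proof}

\begin{remar}
Since $\cF$ is graded and fixes all $K_\mu$, it remains an isomorphism if one adjoins the parity involution, square roots of the $K_\mu$, or the degree operator to both sides, as in \cite{HSTY}. It also descends to the quotients by $C-1$. There \eqref{eq:K} and (D1)--(D5) become, up to normalization, the relations proposed in \cite{DM}, and (D7) supplies the missing Serre relations.
\end{remar}

\begin{thebibliography}{99}
\bibitem{AA} N.~Andruskiewitsch and I.~Angiono, \emph{On finite dimensional Nichols algebras of diagonal type}, Bull. Math. Sci. \textbf{7} (2017), 353--573.
\bibitem{AAY} N.~Andruskiewitsch, I.~Angiono and H.~Yamane, \emph{On pointed Hopf superalgebras}, Contemp. Math. \textbf{544} (2011); arXiv:1009.5148.
\bibitem{An1} I.~Angiono, \emph{A presentation by generators and relations of Nichols algebras of diagonal type and convex orders on root systems}, J. Eur. Math. Soc. \textbf{17} (2015); arXiv:1008.4144.
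\bibitem{An2} I.~Angiono, \emph{On Nichols algebras of diagonal type}, J. Reine Angew. Math. \textbf{683} (2013); arXiv:1104.0268.
\bibitem{Be} J.~Beck, \emph{Braid group action and quantum affine algebras}, Comm. Math. Phys. \textbf{165} (1994), 555--568.
\bibitem{BFK} L.~Bezerra, V.~Futorny and I.~Kashuba, \emph{Drinfeld realization for quantum affine orthosymplectic superalgebras}, arXiv:2405.05533.
\bibitem{DM} K.~Dahiya and E.~Mukhin, \emph{Intertwiners of representations of exceptional type quantum affine superalgebras}, arXiv:2607.24379.
\bibitem{Da} I.~Damiani, \emph{From the Drinfeld realization to the Drinfeld--Jimbo presentation of affine quantum algebras: injectivity}, Publ. RIMS \textbf{51} (2015).
\bibitem{Dr} V.~Drinfeld, \emph{A new realization of Yangians and of quantum affine algebras}, Soviet Math. Dokl. \textbf{36} (1988), 212--216.
\bibitem{GK} O.~Gabber and V.~Kac, \emph{On defining relations of certain infinite-dimensional Lie algebras}, Bull. Amer. Math. Soc. \textbf{5} (1981), 185--189.
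\bibitem{He} I.~Heckenberger, \emph{Lusztig isomorphisms for Drinfel'd doubles of bosonizations of Nichols algebras of diagonal type}, J. Algebra \textbf{323} (2010); arXiv:0710.4521.
\bibitem{HSTY} I.~Heckenberger, F.~Spill, A.~Torrielli and H.~Yamane, \emph{Drinfeld second realization of the quantum affine superalgebras of $D^{(1)}(2,1;x)$ via the Weyl groupoid}, RIMS K\^oky\^uroku Bessatsu \textbf{B8} (2008), 171--216; arXiv:0705.1071.
\bibitem{HY} I.~Heckenberger and H.~Yamane, \emph{A generalization of Coxeter groups, root systems, and Matsumoto's theorem}, Math. Z. \textbf{259} (2008), 255--276.
\bibitem{Ka} V.~Kac, \emph{Lie superalgebras}, Adv. Math. \textbf{26} (1977), 8--96.
\bibitem{Le} S.~Levendorskii, \emph{On generators and defining relations of Yangians}, J. Geom. Phys. \textbf{12} (1993), 1--11.
\bibitem{LS} S.~Levendorskii and Y.~Soibelman, \emph{Algebras of functions on compact quantum groups, Schubert cells and quantum tori}, Comm. Math. Phys. \textbf{139} (1991), 141--170.
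\bibitem{LYZ} H.~Lin, H.~Yamane and H.~Zhang, \emph{On generators and defining relations of quantum affine superalgebra $U_q(\widehat{\mathfrak{sl}}_{m|n})$}, J. Algebra Appl. \textbf{23} (2024).
\bibitem{Lu} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem{NT} A.~Negu\c t and A.~Tsymbaliuk, \emph{Scary wheels (and super shrubs)}, arXiv:2609.00726.
\bibitem{Se} V.~Serganova, \emph{Kac--Moody superalgebras and integrability}, Progr. Math. \textbf{288} (2011), 169--218.
\bibitem{WLZ} X.~Wu, H.~Lin and H.~Zhang, \emph{Braid group action and quantum affine superalgebra for type $\mathfrak{osp}(2m+1|2n)$}, arXiv:2410.21755.
\bibitem{XZ} Y.~Xu and R.~B.~Zhang, \emph{Drinfeld realisations of quantum affine superalgebras}, arXiv:1611.06449.
\bibitem{Ya} H.~Yamane, \emph{On defining relations of affine Lie superalgebras and affine quantized universal enveloping superalgebras}, Publ. RIMS \textbf{35} (1999), 321--390; errata, \textbf{37} (2001).
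\end{thebibliography}

\end{document}
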